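\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{restated}{Theorem 1 (restated)}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dif}{\,\mathrm{d}}

\title{A Short Proof of the Prophet Inequality for Cost Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{cost prophet inequality}, a decision maker sees $n$ I.I.D.\ costs
one at a time, must accept one of them, and is compared with a prophet who pays
the minimum. Livanos and Mehta identified the optimal competitive ratio for
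large $n$ as $\lambda(d)=(1+1/d)^{1/d}/\Gamma(1+1/d)$ for \emph{Entire}
distributions, where $d$ is the order at which the cumulative hazard rate
vanishes at $0$. We give a one-page proof, using neither series expansions nor
extreme value theory. It compares the given distribution with a family for which
the optimal stopping problem has a closed-form solution.

We also clarify what ``for large $n$'' can mean. The ratio always converges to
$\lambda(d)$, but it can do so from above, so the original statement needs an
arbitrarily small slack. Under a convexity condition no slack is needed, for any
$n$. In particular, MHR distributions admit a factor of $2$ for every $n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A prophet inequality compares a decision maker, who must accept or reject random
values as they arrive, with a prophet who knows them all in advance. When the
values are independent rewards, the decision maker can secure half of the
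prophet's expectation \cite{KS77}. When they are \emph{costs}, one of which has
to be paid, no universal factor exists, even for I.I.D.\ costs. The factor has
to depend on the distribution.

Livanos and Mehta \cite{LM22} determined this dependence. Let $X_1,\dots,X_n$ be
I.I.D.\ non-negative costs with distribution $\cD$. Let $G(n)$ be the least
expected cost of an online algorithm, let $\beta_n=\E[\min_i X_i]$, and let
$R(n)=G(n)/\beta_n$. An \emph{$\alpha$-factor cost prophet inequality} holds
exactly when $R(n)\le\alpha$. Their main theorem says that, for a broad class of
distributions and large $n$, the best factor is
\[
\lambda(d)=\frac{(1+1/d)^{1/d}}{\Gamma(1+1/d)},
\]
where $d$ is the lowest exponent in the expansion at $0$ of the cumulative
hazard rate $H(x)=-\ln\Pr[X>x]$. Their proof manipulates products of infinitely
many series, and the other known routes go through extreme value theory
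\cite{KK91,LM24}. This raises a question.

\begin{center}
\emph{Is there a direct, elementary reason for the constant $\lambda(d)$?}
\end{center}

\subsection{Overview of our Contributions and Techniques}

\paragraph{The Optimal Ratio.}
We prove the theorem of \cite{LM22} in the following form. Its hypothesis is
weaker than theirs, and it gives tightness for every distribution covered.

\begin{theorem}\label{thm:main}
Suppose that $\E[X]<\infty$ and that $H(x)/x^d\to a$ as $x\downarrow0$, for some
$a,d\in(0,\infty)$. This holds for every Entire distribution, with $d$ the
smallest degree of the Puiseux series of $H$. Then
\[
\lim_{n\to\infty}R(n)=\lambda(d).
\]
Thus, for every $\varepsilon>0$ and all large $n$, the factor
$\lambda(d)+\varepsilon$ is achievable and the factor $\lambda(d)-\varepsilon$
is not. If $H(x)=x^d$, then moreover $R(n)\le\lambda(d)$ for every $n\ge1$.
\end{theorem}

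\paragraph{An Exactly Solvable Family.}
Consider the Burr distribution \cite{Burr42} with
$\Pr[X>x]=(1+bx^d)^{-1-1/d}$. For this distribution, each additional draw
increases $G(n)^{-d}$ by exactly $b$. Near $0$, any distribution in
Theorem~\ref{thm:main} lies between two Burr distributions whose parameters $b$
are as close as we like. So the increments of $G(n)^{-d}$ converge, which
determines $G(n)$ asymptotically. A change of variables does the same for
$\beta_n$. This is the entire argument, and it gives the upper and lower bounds
together.

\paragraph{The Slack is Necessary.}
Theorem~1 of \cite{LM22} is worded with the factor $\lambda(d)$ itself for all
large $n$. Taken literally, with $\varepsilon=0$, that statement is false.

\begin{proposition}\label{prp:counter}
The distribution with $H(x)=x-x^2+x^3$ is Entire with $d=1$, and it has
$R(n)>2=\lambda(1)$ for all large $n$.
\end{proposition}

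The theorem must therefore be read as a statement about the limit. This is also
how Livanos and Mehta formulate it in their later paper \cite{LM24}.

\paragraph{MHR Distributions.}
Under a convexity condition, the literal statement does hold, and for all $n$.
This supplement is not used in the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:convex}
Let $\cD$ be continuous with support starting at $0$, and let $d>0$. If
$H^{1/d}$ is convex on the interval where it is finite, then
$R(n)\le\lambda(d)$ for every $n\ge1$. In particular, $R(n)\le2$ for every $n$
when $\cD$ has a monotone hazard rate (MHR).
\end{theorem}

\subsection{Related Work}

The limit in Theorem~\ref{thm:main} is known. Kennedy and Kertz \cite{KK91}
found the asymptotics of the optimal stopping value in each extreme value domain
of attraction. Assaf, Goldstein and Samuel-Cahn \cite[Section~1]{AGS04}
translated their result to minimization and recorded it next to the asymptotics
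of the prophet; together these give $\lambda(d)$. Livanos and Mehta \cite{LM24}
later treated maximization and minimization together, using regular variation
and Karamata's theorem. These results are more general than
Theorem~\ref{thm:main}, since they allow a slowly varying function in place of
the constant $a$. We use none of them.

Two ingredients of our proof have clear precedents. Passing to a negative power
of a slowly decreasing iteration and averaging the increments is a textbook
device; see \cite[Part~I, Problem~174]{PS72} for the classical result on such
iterations. Closer to our setting, the map $g\mapsto g(1+bg^d)^{-1/d}$ appears
in \cite[Sections~2--3]{AGS04}. There it approximates the iterated stopping
recursion for the distribution function $x^d$ on $[0,1]$, and the errors are
bounded by induction. Our simplification is to notice that this map is itself
the \emph{exact} recursion of a distribution. The comparison can then be made
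pointwise between survival functions, and there are no errors to estimate.

The factor $2$ for Entire MHR distributions and large $n$ is stated in
\cite{LM22}, where it is conjectured to hold for all $n$. Feng and Jin
\cite{FJ24} extend that statement to Entire quasi-MHR distributions, relying on
the main theorem of \cite{LM22}. The sign-change argument we use for
Theorem~\ref{thm:convex} is a standard tool of reliability theory \cite{BP75}.
Recent work on cost minimization also considers bounded costs \cite{LW26} and
competition complexity \cite{AB26}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:thresholds}
and~\ref{sec:ratio} prove Theorem~\ref{thm:main}, and Section~\ref{sec:mhr}
proves Theorem~\ref{thm:convex}. Section~\ref{sec:conclusion} lists open
questions, and Appendix~\ref{app:counter} proves
Proposition~\ref{prp:counter}.

\section{Preliminaries}\label{sec:prelim}

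Let $X\sim\cD$ and write $S(x)=\Pr[X>x]=e^{-H(x)}$. As in \cite{LM22}, the
support of $\cD$ starts at $0$ (see Remark~\ref{rmk:shift} for the other case).
Since $\Pr[\min_iX_i>x]=S(x)^n$, the prophet pays
\[
\beta_n=\int_0^\infty S(x)^n\dif x .
\]

\paragraph{Entire Distributions.}
We recall the class studied in \cite{LM22} and the one property of it that we
need.

\begin{definition}
A continuous distribution is \emph{Entire} if it has finite mean and, on its
support, $H$ is given by a convergent non-zero Puiseux series
$\sum_{i\ge1}a_ix^{d_i}$. Here $a_1\neq0$, and $d_1<d_2<\cdots$ are rationals
with a common denominator.
\end{definition}

\begin{observation}\label{obs:entire}
An Entire distribution satisfies the hypothesis of Theorem~\ref{thm:main} with
$a=a_1$ and $d=d_1$.
\end{observation}
\begin{proof}
If $m$ is the common denominator, then $H(x)/x^{d_1}$ is a power series in
$x^{1/m}$ with positive radius of convergence and constant term $a_1$. So it
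tends to $a_1$. We have $a_1>0$ because $H\ge0$, and $d_1>0$ because
$H(x)\to0$ as $x\downarrow0$.
\end{proof}

\paragraph{Gamma Function.}
Throughout, $c=1+1/d$, so that $\lambda(d)=c^{1/d}/\Gamma(c)$. The Gamma
function enters only through the following formula, obtained by substituting
$u=at^d$:
\begin{equation}\label{eq:gamma}
\int_0^\infty e^{-at^d}\dif t=\Gamma(c)\,a^{-1/d}\qquad(a>0).
\end{equation}

\section{Optimal Algorithm: The Ratio via an Exactly Solvable Family}

\subsection{The Optimal Thresholds}\label{sec:thresholds}

Suppose that $n+1$ costs remain. The algorithm can pay the first one, or reject
it and pay, by independence, $G(n)$ in expectation at best. So it is optimal to
accept exactly when the cost is at most $G(n)$. Hence
\begin{equation}\label{eq:bellman}
G(n+1)=\E[\min\{X,G(n)\}]=\int_0^{G(n)}S(x)\dif x\qquad(n\ge0),
\end{equation}
where $G(0)=\infty$ expresses that the last cost cannot be rejected.

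The proof rests on the following identity. For $b>0$ and $0<g\le\infty$,
\begin{equation}\label{eq:burr}
\int_0^g(1+bx^d)^{-c}\dif x=\bigl(g^{-d}+b\bigr)^{-1/d}.
\end{equation}
Indeed, the right side tends to $0$ as $g\downarrow0$, and its derivative in $g$
is $g^{-d-1}(g^{-d}+b)^{-c}=(1+bg^d)^{-c}$.

\subsection{The Competitive Ratio}\label{sec:ratio}

\begin{restated}
If $\E[X]<\infty$ and $H(x)\sim ax^d$ as $x\downarrow0$, with $a,d>0$, then
$R(n)\to\lambda(d)$. If $H(x)=x^d$, then also $R(n)\le\lambda(d)$ for all $n$.
\end{restated}

We compute the two costs under this hypothesis and divide.

\begin{lemma}[The algorithm]\label{lem:alg}
$n^{1/d}G(n)\to(c/a)^{1/d}$.
\end{lemma}
\begin{proof}
By \eqref{eq:bellman}, the positive numbers $G(n)$ decrease from
$G(1)=\E[X]<\infty$ to a limit $g$ with $g=\int_0^gS(x)\dif x$. As $S(x)<1$ for
$x>0$, this forces $g=0$.

Fix any $0<b_-<a/c<b_+$. Since $H(x)\sim ax^d$ and
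$c\ln(1+bx^d)\sim cbx^d$, for all small $x$ we have
\[
(1+b_+x^d)^{-c}\le S(x)\le(1+b_-x^d)^{-c}.
\]
For large $n$, these bounds hold on all of $[0,G(n)]$. Integrating them over
this interval, by \eqref{eq:bellman} and \eqref{eq:burr}, gives
\[
b_-\le G(n+1)^{-d}-G(n)^{-d}\le b_+ .
\]
So the increments of $G(n)^{-d}$ tend to $a/c$. Averaging them gives
$G(n)^{-d}/n\to a/c$.
\end{proof}

\begin{lemma}[The prophet]\label{lem:prophet}
$n^{1/d}\beta_n\to\Gamma(c)\,a^{-1/d}$.
\end{lemma}
\begin{proof}
Choose $\delta>0$ with $H(x)\ge ax^d/2$ on $[0,\delta]$. The tail
$\int_\delta^\infty S(x)^n\dif x\le S(\delta)^{n-1}\E[X]$ is exponentially small
in $n$. For the rest, substitute $x=tn^{-1/d}$ to get
\[
n^{1/d}\int_0^\delta S(x)^n\dif x
=\int_0^{\delta n^{1/d}}e^{-nH(tn^{-1/d})}\dif t .
\]
The integrand tends to $e^{-at^d}$ and is at most $e^{-at^d/2}$. Dominated
convergence and \eqref{eq:gamma} finish the proof.
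\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two lemmas give $R(n)\to c^{1/d}/\Gamma(c)=\lambda(d)$, and
Observation~\ref{obs:entire} covers Entire distributions.

Now let $H(x)=x^d$. Since $e^{-x^d}<(1+x^d/c)^{-c}$ for $x>0$, identity
\eqref{eq:burr} gives
\begin{equation}\label{eq:weibull}
\int_0^ge^{-x^d}\dif x<\bigl(g^{-d}+1/c\bigr)^{-1/d}\qquad(0<g\le\infty).
\end{equation}
So $G(n)^{-d}$ starts at $0$ and grows by at least $1/c$ at every step. By
\eqref{eq:gamma}, this means $G(n)\le(c/n)^{1/d}=\lambda(d)\beta_n$.
\end{proof}

\begin{remark}\label{rmk:shift}
Taking $g=\infty$ in \eqref{eq:weibull} shows that $\lambda(d)>1$. Shifting the
support to start at $\ell>0$ adds $\ell$ to both $G(n)$ and $\beta_n$. This can
only lower the ratio, so all our upper bounds persist. In the setting of
Theorem~\ref{thm:main}, the shifted ratio tends to $1$, so it is eventually
below $\lambda(d)$.
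\end{remark}

\subsection{Special Case: MHR Distributions and Every Horizon}\label{sec:mhr}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Where it is finite, $H^{1/d}$ increases continuously and strictly from $0$ to
$\infty$. Its inverse $\varphi$ is increasing and concave on $[0,\infty)$, and
$S(\varphi(z))=e^{-z^d}$. Since $\varphi$ grows at most linearly,
$\E[X]<\infty$.

Write $\lambda=\lambda(d)>1$. We show $G(n)\le\lambda\beta_n$ by induction,
starting from $G(1)=\beta_1$. Assume it for $n$, and put
\[
q=e^{-c/n},\qquad T(p)=\lambda p^n(p-q)-(p-q)^+ .
\]
Using $S\le(S-q)^++q$ in \eqref{eq:bellman}, we get
\[
G(n+1)\le\int_0^\infty(S(x)-q)^+\dif x+q\lambda\beta_n
=\lambda\beta_{n+1}-\int_0^\infty T(S(x))\dif x .
\]
It remains to show that the last integral is non-negative.

First take $S(z)=e^{-z^d}$, and let $g=(c/n)^{1/d}$, so that $e^{-g^d}=q$. By
\eqref{eq:gamma} and then \eqref{eq:weibull},
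\begin{align*}
\int_0^\infty T(e^{-z^d})\dif z
&=\Bigl(\frac{c}{n+1}\Bigr)^{1/d}-qg-\int_0^g\bigl(e^{-z^d}-q\bigr)\dif z\\
&=\Bigl(\frac{c}{n+1}\Bigr)^{1/d}-\int_0^ge^{-z^d}\dif z\;\ge\;0 .
\end{align*}
For general $S$, let $p_0=\max\{q,\lambda^{-1/n}\}\in(0,1)$. Then $T\le0$ on
$[0,p_0]$ and $T\ge0$ on $[p_0,1]$. Define $z_0>0$ by $e^{-z_0^d}=p_0$. The
right derivative $\varphi'$ is non-negative and non-increasing, so
$T(e^{-z^d})\,(\varphi'(z)-\varphi'(z_0))\ge0$ for all $z>0$. Substituting
$x=\varphi(z)$, and noting that $T(0)=0$, we obtain
\[
\int_0^\infty T(S(x))\dif x=\int_0^\infty T(e^{-z^d})\,\varphi'(z)\dif z
\ge\varphi'(z_0)\int_0^\infty T(e^{-z^d})\dif z\ge0 .
\]
This completes the induction. Finally, an MHR distribution has convex $H$, so we
may take $d=1$, and $\lambda(1)=2$.
\end{proof}

The factor $2$ cannot be lowered, by Theorem~\ref{thm:main} applied to the
exponential distribution.

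\section{Conclusion}\label{sec:conclusion}

The constant $\lambda(d)$ is the quotient of two elementary integrals. The
algorithm contributes $\int_0^\infty(1+x^d/c)^{-c}\dif x=c^{1/d}$, and the
prophet contributes $\int_0^\infty e^{-x^d}\dif x=\Gamma(c)$. Two questions
about finite horizons remain.
\begin{itemize}
\item Can the convexity in Theorem~\ref{thm:convex} be weakened to the condition
that $H(x)/x^d$ is non-decreasing?
\item Exactly which Entire distributions satisfy $R(n)\le\lambda(d)$ for all
$n$?
\end{itemize}

\appendix

\section{Counterexample to the Statement without Slack}\label{app:counter}

\begin{proof}[Proof of Proposition~\ref{prp:counter}]
Let $H(x)=x-x^2+x^3$. For $x\ge0$ we have $H'(x)=1-2x+3x^2>0$ and
$H(x)\ge3x/4$. So $H$ defines a continuous distribution with finite mean, which
is Entire with $a=d=1$.

\emph{The algorithm.} Since $S(x)=1-x+\frac32x^2+O(x^3)$, recursion
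\eqref{eq:bellman} with $g=G(n)$ gives $G(n+1)=g-\frac12g^2+\frac12g^3+O(g^4)$.
Taking reciprocals,
\[
\frac1{G(n+1)}-\frac1{G(n)}=\frac12-\frac{G(n)}4+O\bigl(G(n)^2\bigr).
\]
Lemma~\ref{lem:alg} gives $G(n)\sim2/n$. Summing over $n$ therefore yields
\[
\frac2{G(n)}=n-(1+o(1))\ln n .
\]

\emph{The prophet.} Since $\int_0^\infty nH'(x)e^{-nH(x)}\dif x=1$ and
$1-H'(x)\le2x$,
\[
n\beta_n-1=n\int_0^\infty(1-H'(x))e^{-nH(x)}\dif x
\le n\int_0^\infty2xe^{-3nx/4}\dif x=\frac{32}{9n}\le\frac4n .
\]
Hence $1/\beta_n\ge n/(1+4/n)\ge n-4$.

For all large $n$ we thus have $2/G(n)<1/\beta_n$, that is, $R(n)>2$.
\end{proof}

The discrepancy with \cite{LM22} arises in the induction step of their upper
bound. There the terms of order $1/n$ cancel exactly, and the remainder is
discarded although its sign is not controlled.

\end{document}
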